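\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Duality for weighted representation densities]{A short proof of the duality formula for weighted representation densities at minuscule parahoric level}
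\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cho's duality formula, which determines the correction terms in the Kudla--Rapoport conjecture at minuscule parahoric level. The formula follows from one change of variables in the defining integral, together with Lagrange interpolation. We also shorten the comparisons with the formulas of Kudla--Rapoport, Li--Zhang and Sankaran.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section1}

The conjecture of Kudla and Rapoport \cite{KR}, now a theorem of Li and Zhang \cite{LZ}, computes intersection numbers of special cycles on a unitary Rapoport--Zink space of hyperspecial level as derivatives of representation densities. In \cite{Cho}, Cho extended the conjecture to minuscule parahoric level. At this level there are two kinds of special cycles, $\CZ(x)$ and $\CY(y)$, and the derivative needs correction terms. Cho determined these terms by requiring invariance under the duality which exchanges the two kinds of cycles. The main theorem of \cite{Cho} is the identity which makes this possible. In this paper we prove that identity directly from the definitions.

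Let us state it. Let $F$ be a finite extension of $\BQ_p$, $p$ odd, with uniformizer $\pi$ and residue field of order $q$, and let $E/F$ be the unramified quadratic extension. For $0\le t\le 2n$, let $L_t$ be the hermitian lattice with Gram matrix $A_t=\diag(1_{2n-t},\pi^{-1}1_t)$. For $0\le h\le 2n$ and a nonsingular hermitian matrix $B$ of size $2n$, let $W_{h,t}(B,r)$ be the representation density weighted by the characteristic function of $(L_t^\vee)^{2n-h}\times L_t^h$, and let $W'_{h,t}(B,0)$ be its derivative (see Section \ref{section2}). Write
\begin{equation*}
B=\begin{pmatrix}B_{11}&B_{12}\\ B_{21}&B_{22}\end{pmatrix},\qquad
B^{\vee_h}=\begin{pmatrix}\pi B_{22}&B_{21}\\ B_{12}&\pi^{-1}B_{11}\end{pmatrix},
\end{equation*}
where $B_{22}$ has size $h$.

\begin{theorem}[{\cite[Theorem 3.16]{Cho}}]\label{main}
Let $n\ge1$ and $0\le h\le 2n$. There is exactly one system of constants $\beta_0^h,\dots,\beta_{n-1}^h$, $\beta_0^{2n-h},\dots,\beta_{n-1}^{2n-h}$, $\delta_h$ in $E$ such that, for every nonsingular hermitian $B$,
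\begin{multline*}
W'_{h,n}(B,0)-W'_{2n-h,n}(B^{\vee_h},0)\\
=\sum_{t=0}^{n-1}\beta_t^hW_{h,t}(B,0)-\sum_{t=0}^{n-1}\beta_t^{2n-h}W_{2n-h,t}(B^{\vee_h},0)+\delta_hW_{h,n}(B,0).
\end{multline*}
\end{theorem}

The constants are rational. Proposition \ref{constants} gives them in closed form and shows that $\beta^h_t$ depends only on $n$, $h$ and $t$, as the notation suggests. In particular, the two families agree when $h=n$.

The proof in \cite{Cho} follows Hironaka \cite{Hir} and expands $W_{h,t}$ as a sum over the orbits of the Iwahori subgroup on hermitian matrices. After classifying the orbits and putting $B$ in a normal form, one follows three factors through the duality. These are a Gauss integral over the Iwahori subgroup, treated in sixteen cases, a stabilizer density, and a Gauss integral over a lattice \cite[Lemmas 3.8, 3.9, 3.15]{Cho}. We know of no other proof in the literature. The same expansion is the starting point of the recent work of Cho, He, Lee and Zhang at Iwahori level \cite{CHLZ}. Cho, He and Zhang \cite{CHZ}, following \cite{HSY}, characterize the correction terms instead by vanishing on test matrices, and Luo \cite{Luo} has proved the conjecture in such a formulation. The functional equation of \cite{HLSYZ} concerns a different symmetry, which inverts the variable of the density polynomial.

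Our proof does not decompose the integral into orbits. The density is the Fourier transform of a function of a hermitian matrix $Y$, and this function depends only on two integers $a(Y)$ and $b(Y)$, defined by the valuations of minors. The duality is a linear substitution in $Y$ which exchanges $a$ and $b$. Hence the left side of Theorem \ref{main} is an integral of $b-a$, and the terms on the right are the corresponding integrals of $(-q)^{j(b-a)}$ for $|j|\le n$. Since $b-a$ takes at most $2n+1$ values, interpolation gives the identity.

Several ingredients are not new. The Gauss integral of Lemma \ref{gauss} is classical in the theory of Siegel series (cf.\ \cite{Shi}). Lemma \ref{inner} is a coordinate-free form of \cite[Lemma 3.15]{Cho}, and the final interpolation is Cho's Vandermonde system. For uniqueness, \cite{Cho} notes that this system has a unique solution. One also needs the densities to be linearly independent as functions of $B$, and we prove this with test matrices of the kind used in \cite{HSY}, \cite{CHZ} and \cite{Luo}.

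The paper is organized as follows. Section \ref{section2} contains the whole proof of Theorem \ref{main} and uses no result from the papers above. The other two sections are complements. In Section \ref{section3}, we compute the constants and recover the compatibility of Cho's formula with the self-dual and almost self-dual cases. In Section \ref{section4}, we deduce the case $n=1$ from Sankaran's results, without the case analysis on the Bruhat--Tits tree in \cite[Section 4]{Cho}.

\section{Weighted representation densities and duality}\label{section2}

\subsection{Weighted representation densities}
We write $O=O_E$, $Q=-q$ and $k=2n-h$. For a matrix $X$, let $X^\dagger$ be its conjugate transpose and put $A[X]=X^\dagger AX$. Let $V$ be the $F$-vector space of hermitian matrices of size $2n$, with the pairing $\langle Y,B\rangle=\Tr(YB)$. Fix a character $\psi$ of $F$ with conductor $O_F$. For an $O_F$-lattice $\Omega\subset V$, let $\Omega^\perp$ be its dual under the pairing. The lattice $V(O)$ of integral matrices is self-dual. Our Haar measures give volume $1$ to $V(O)$ and to $O$.

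\begin{definition}[{\cite[Definition 3.1]{Cho}}]
For $0\le t\le 2n$ and $r\ge0$, put $A_t^{[r]}=\diag(A_t,1_{2r})$. Let $\CL_{h,t}^{[r]}$ be the set of $X\in M_{2n+2r,2n}(O)$ such that $X_{ij}\in\pi O$ whenever $2n-t<i\le 2n$ and $j\le 2n-h$. For nonsingular $B\in V$, put
\begin{align*}
\CF_{h,t}(Y,r)&=\int_{\CL_{h,t}^{[r]}}\psi(\langle Y,A_t^{[r]}[X]\rangle)\,dX,\\
W_{h,t}(B,r)&=\int_V\CF_{h,t}(Y,r)\,\psi(-\langle Y,B\rangle)\,dY.
\end{align*}
As usual, $\int_V$ is the limit of the integrals over $\pi^{-d}V(O)$.
\end{definition}

We will see that the limit is stationary and is a polynomial in $z=q^{-2r}$. The derivative is $W'_{h,t}(B,0)=-\frac{d}{dz}W_{h,t}(B,r)|_{z=1}$. By orthogonality of characters, for all large $d$ we then have
\begin{equation}\label{volume}
W_{h,t}(B,r)=q^{4n^2d}\vol\{X\in\CL_{h,t}^{[r]}\mid A_t^{[r]}[X]\equiv B \bmod \pi^d\}\in\BQ.
\end{equation}

\begin{definition}
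For $Y\in V$, let $\ell(Y)$ be the maximum of $-\val(\Delta)$ over all minors $\Delta$ of $Y$, including the empty minor $1$. With $Y_{22}$ the lower right block of size $h$, put
\begin{equation*}
Y^{\wedge_h}=\begin{pmatrix}\pi^{-1}Y_{22}&Y_{21}\\ Y_{12}&\pi Y_{11}\end{pmatrix},\qquad
a=a(Y)=\ell(Y),\qquad b=b(Y)=\ell(Y^{\wedge_h}).
\end{equation*}
\end{definition}

The function $\ell$ is locally constant. By the Cauchy--Binet formula, $\ell(\gamma Y\gamma^\dagger)=\ell(Y)$ for $\gamma\in GL_{2n}(O)$.

\begin{lemma}\label{gauss}
For $Y\in V$, we have $\int_{O^{2n}}\psi(uYu^\dagger)\,du=Q^{-\ell(Y)}$, where $u$ is a row vector.
\end{lemma}

\begin{proof}
Both sides are invariant under $GL_{2n}(O)$. Since $E/F$ is unramified, we may therefore take $Y$ diagonal. It remains to show that $g(y)=\int_O\psi(yuu^\dagger)\,du$ equals $Q^{-\max(e,0)}$ for $y\in F$ and $e=-\val(y)$. This is clear if $e\le0$. If $e\ge1$, then $\pi O$ contributes $q^{-2}g(\pi^2y)$. The norm maps $O^\times$ onto $O_F^\times$, so $O^\times$ contributes $-(1-q^{-2})/(q-1)$ if $e=1$, and $0$ if $e\ge2$. The claim follows by induction.
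\end{proof}

\begin{lemma}\label{inner}
For $Y\in V$, we have $-k\le b-a\le h$ and
\begin{equation*}
\CF_{h,t}(Y,r)=q^{-2kt}\,Q^{-(2n-t)a-tb}\,z^{a}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $P=\diag(\pi1_k,1_h)$. Up to a permutation of the basis, $Y^{\wedge_h}$ is
\begin{equation*}
\pi^{-1}PYP=\diag(\pi1_k,1_h)\,Y\,\diag(1_k,\pi^{-1}1_h).
\end{equation*}
Each minor of this matrix is the corresponding minor of $Y$ times some $\pi^e$ with $-h\le e\le k$. This gives the inequality.

The integral $\CF_{h,t}$ is a product over the rows of $X$, and we apply Lemma \ref{gauss} to each factor. Each of the $2n-t+2r$ rows where $A_t^{[r]}$ has the entry $1$ runs over $O^{2n}$ and contributes $Q^{-a}$. Each of the other $t$ rows has the form $uP$ with $u\in O^{2n}$, and contributes
\begin{equation*}
q^{-2k}\int_{O^{2n}}\psi(u\,\pi^{-1}PYP\,u^\dagger)\,du=q^{-2k}Q^{-b}.\qedhere
\end{equation*}
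\end{proof}

The next lemma shows that the limit defining $W_{h,t}$ is stationary, uniformly in $r$, and that we may change variables in it.

\begin{lemma}\label{stable}
For nonsingular $B\in V$, there is a lattice $\Omega_B\subset V$ such that, for every function $f:\BZ^2\to\BC$, the integral $\int_\Omega f(a,b)\psi(-\langle Y,B\rangle)\,dY$ has the same value for all lattices $\Omega\supset\Omega_B$.
\end{lemma}

\begin{proof}
Let $I_d(B)$ be the integral over $\pi^{-d}V(O)$. If $\gamma\in1+\pi M_{2n}(O)$, then both $\gamma$ and $P\gamma P^{-1}$ lie in $GL_{2n}(O)$. Hence $Y\mapsto\gamma Y\gamma^\dagger$ preserves $a$ and $b$, and $I_d(B[\gamma])=I_d(B)$.

Let $M=\{C\in V\mid B^{-1}C\in\pi M_{2n}(O)\}$ and $\Omega_B=M^\perp$. For $C\in M$, the binomial series $\gamma=(1+B^{-1}C)^{1/2}$ converges in $1+\pi M_{2n}(O)$, since $p$ is odd. It satisfies $\gamma^\dagger B=B\gamma$, so $B[\gamma]=B\gamma^2=B+C$. Thus $I_d(B+C)=I_d(B)$. Given $\Omega\supset\Omega_B$, average this equality over $C\in\Omega^\perp\subset M$. This inserts the characteristic function of $\Omega$ in the integrand. So the integral over $\Omega$ equals $I_d(B)$ for every $d$ with $\Omega\subset\pi^{-d}V(O)$.
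\end{proof}

\subsection{The duality formula}
For a function $f$ of $(a,b)$, we put
\begin{equation*}
\mu_B(f)=q^{-2nk}\int_{\Omega_B}f(a,b)\,Q^{-n(a+b)}\,\psi(-\langle Y,B\rangle)\,dY.
\end{equation*}
This is a finite linear combination of values of $f$, because $a$ and $b$ are bounded on $\Omega_B$.

\begin{proposition}\label{swap}
For $0\le t\le 2n$, we have
\begin{align}
W_{h,t}(B,r)&=q^{2k(n-t)}\,\mu_B\bigl(Q^{(n-t)(b-a)}z^a\bigr),\label{first}\\
W_{k,t}(B^{\vee_h},r)&=q^{2h(n-t)}\,\mu_B\bigl(Q^{(n-t)(a-b)}z^b\bigr).\label{second}
\end{align}
\end{proposition}

\begin{proof}
Formula \eqref{first} restates Lemma \ref{inner}. In the integral defining $W_{k,t}(B^{\vee_h},r)$, write the variable as $Y^{\wedge_h}$. The definitions give
\begin{equation*}
(Y^{\wedge_h})^{\wedge_k}=Y,\qquad
\langle Y^{\wedge_h},B^{\vee_h}\rangle=\langle Y,B\rangle,\qquad
d(Y^{\wedge_h})=q^{h^2-k^2}dY.
\end{equation*}
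By Lemma \ref{inner} with $k$ in place of $h$, and Lemma \ref{stable}, we get
\begin{equation*}
W_{k,t}(B^{\vee_h},r)=q^{h^2-k^2-2ht}\int_{\Omega_B}Q^{-(2n-t)b-ta}z^b\,\psi(-\langle Y,B\rangle)\,dY.
\end{equation*}
This is \eqref{second}, since $h^2-k^2=2n(h-k)$.
\end{proof}

\begin{lemma}\label{independent}
The $2n+1$ functions $B\mapsto W_{h,t}(B,0)$, $0\le t\le 2n$, are linearly independent over any field of characteristic zero.
\end{lemma}

\begin{proof}
By \eqref{volume} and compactness, $W_{h,t}(B,0)\ne0$ if and only if $B=A_t[X]$ for some $X\in\CL_{h,t}^{[0]}$. In that case $B=X_0^\dagger X_0+\pi^{-1}X_1^\dagger X_1$, where $X_0$ has $2n-t$ rows, $X_1$ has $t$ rows, and $\pi$ divides the first $k$ columns of $X_1$. So, modulo $\pi$, the matrix $\pi B$ has rank at most $t$, and the block $B_{11}$ has rank at most $2n-t$.

For $0\le s\le 2n$, let $B_s=A_s[D_s]$, where $D_s\in\CL_{h,s}^{[0]}$ is diagonal, with entry $\pi$ in the positions $2n-s<i\le k$ and entry $1$ elsewhere. Then $W_{h,s}(B_s,0)\ne0$. For $B_s$, the two ranks are $\min(s,h)$ and $2n-\max(s,h)$. Hence $W_{h,t}(B_s,0)=0$ unless $\min(s,h)\le t\le\max(s,h)$. Given a nontrivial linear relation, choose an index $s$ with nonzero coefficient and $|s-h|$ minimal. At $B_s$ exactly one term of the relation is nonzero, a contradiction.
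\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $t=n$ in Proposition \ref{swap} and differentiating, we get
\begin{equation*}
W'_{h,n}(B,0)-W'_{k,n}(B^{\vee_h},0)=\mu_B(b-a).
\end{equation*}
The $2n+1$ numbers $Q^i$, $-k\le i\le h$, are distinct and nonzero. By Lagrange interpolation, there is a unique $R(T)=\sum_{j=-n}^nc_jT^j$ with rational coefficients such that
\begin{equation}\label{interpolation}
R(Q^i)=i\qquad(-k\le i\le h).
\end{equation}
By Lemma \ref{inner}, $b-a=\sum_jc_jQ^{j(b-a)}$ for every $Y$. Apply $\mu_B$, and use \eqref{first} for $j\ge0$ and \eqref{second} for $j<0$, at $r=0$. We obtain the required identity, with
\begin{equation}\label{beta}
\beta^h_{n-j}=q^{-2kj}c_j,\qquad \beta^k_{n-j}=-q^{-2hj}c_{-j}\quad(1\le j\le n),\qquad \delta_h=c_0.
\end{equation}

Proposition \ref{swap} also shows that $W_{k,t}(B^{\vee_h},0)=q^{4n(n-t)}W_{h,2n-t}(B,0)$. So the functions on the right side of the identity are, up to nonzero factors, those of Lemma \ref{independent}. This proves uniqueness.
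\end{proof}

\section{The correction terms and their compatibilities}\label{section3}

\subsection{The constants}
A product formula for $\beta_t^h$ was obtained in \cite[Proposition 2.7]{Cho2} by inverting a Vandermonde matrix. One can also read the constants off from the $q$-binomial theorem.

\begin{proposition}\label{constants}
We have $\delta_h=h-n$. For $1\le j\le n$, both families in Theorem \ref{main} are given by $\beta^m_{n-j}=Q^{j(m-3n)}s_j$, where $m=h$ or $m=2n-h$, and
\begin{equation*}
s_j=\frac{(-1)^jQ^{j(j+1)/2}}{1-Q^j}\prod_{i=1}^j\frac{1-Q^{n+1-i}}{1-Q^{n+i}}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $S(T)=\sum_js_jT^j$ be the solution of \eqref{interpolation} for $h=n$. Uniqueness of interpolation gives $S(T^{-1})=-S(T)$ and $R(T)=S(Q^{n-h}T)+h-n$. With \eqref{beta}, this proves everything except the value of $s_j$.

The Laurent polynomial $1+S(T)-S(QT)=1+\sum_j(1-Q^j)s_jT^j$ has constant term $1$ and vanishes at $Q^i$ for $-n\le i<n$. So it is a constant multiple of
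\begin{equation*}
T^{-n}\prod_{i=0}^{2n-1}(1-Q^{i+1-n}T)=(-1)^nQ^{-n(n-1)/2}\sum_{j=-n}^n(-1)^jQ^{j(j+1)/2}\binom{2n}{n+j}_{\!Q}T^j.
\end{equation*}
Dividing the coefficient of $T^j$ by the constant term gives $(1-Q^j)s_j$.
\end{proof}

\subsection{The self-dual and almost self-dual cases}
We refer to \cite[Section 2]{Cho} for the Rapoport--Zink space $\CN=\CN^n(1,2n-1)$, its hermitian space $\BV$ of special homomorphisms, and the divisors $\CZ(x)$ and $\CY(y)$. Let $B$ be the Gram matrix of a basis $x_1,\dots,x_k,y_1,\dots,y_h$ of $\BV$. Then $\val\det B\equiv n+1\bmod 2$. According to \cite[Conjecture 3.26]{Cho}, the intersection number of $\CZ(x_1),\dots,\CZ(x_k),\CY(y_1),\dots,\CY(y_h)$ should be
\begin{equation*}
\CJ_h(B)=\frac{1}{W_{n,n}(A_n,0)}\Bigl\{W'_{h,n}(B,0)-\sum_{t=0}^{n-1}\beta_t^hW_{h,t}(B,0)\Bigr\}.
\end{equation*}
The parity of $\val\det B$ forces $W_{h,n}(B,0)=0$, so Theorem \ref{main} gives
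\begin{equation}\label{Jdual}
\CJ_h(B)=\CJ_{2n-h}(B^{\vee_h}).
\end{equation}

For $C$ of size $m$, the usual representation density is
\begin{equation*}
\alpha(A,C)=\lim_{d\to\infty}q^{dm^2}\vol\{X\text{ integral}\mid A[X]\equiv C\bmod\pi^d\},
\end{equation*}
and $\alpha'(A,C)=-\frac{d}{dz}\alpha(\diag(A,1_{2r}),C)|_{z=1}$. Put $\alpha_m=\prod_{i=1}^m(1-Q^{-i})$. We use the standard value $\alpha(1_t,1_h)=\alpha_t/\alpha_{t-h}$ for $t\ge h$ \cite[Section 9]{KR}. The next proposition is the splitting argument of \cite[Section 9]{KR} and \cite[Section 3.2]{Cho}, written in terms of volumes.

\begin{proposition}\label{cancel}
Let $B=\diag(B_1,\pi^{-1}1_h)$. Then $W_{h,t}(B,r)=0$ for $t<h$, and for $t\ge h$ we have
\begin{equation*}
W_{h,t}(B,r)=q^{-h^2-2kt}\,\frac{\alpha_t}{\alpha_{t-h}}\,\alpha\bigl(\diag(1_{2n-t+2r},\pi1_{t-h}),B_1\bigr).
\end{equation*}
\end{proposition}

\begin{proof}
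Let $L$ be the lattice with Gram matrix $A_t^{[r]}$. In \eqref{volume}, write $X=(u,v)\in(L^\vee)^k\times L^h$. Let $v_1$ consist of the $t$ rows of $v$ where $A_t^{[r]}$ has the entry $\pi^{-1}$, and $v_0$ of the others. The condition on $v$ is
\begin{equation*}
v_1^\dagger v_1\equiv1_h-\pi v_0^\dagger v_0\bmod\pi^{d+1}.
\end{equation*}
The right side is $GL_h(O)$-equivalent to $1_h$. So there are no solutions if $t<h$, and otherwise they have volume $q^{-(d+1)h^2}\alpha(1_t,1_h)$.

Fix a solution $v$. Its span $N$ is unimodular for the integral form $\pi A_t^{[r]}$, so $L=N\perp L_0$. By the Jordan decomposition, $L_0^\vee$ has Gram matrix $A=\diag(1_{2n-t+2r},\pi1_{t-h})$. Now $u$ runs over $(L^\vee)^k=(N^\vee)^k\times(L_0^\vee)^k$, which has volume $q^{-2kt}$. It is orthogonal to $v$ modulo $\pi^d$ exactly when its first component is divisible by $\pi^d$, which selects a proportion $q^{-2dhk}$. The remaining condition then involves only the second component, and selects a proportion $q^{-dk^2}\alpha(A,B_1)$. We multiply these factors and use $4n^2=(h+k)^2$.
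\end{proof}

In particular, $W_{n,n}(A_n,0)=q^{-3n^2}\alpha_n^2$.

\begin{theorem}[{cf.\ \cite[Theorem 3.19 and Appendix A]{Cho}}]\label{compatible}
For nonsingular hermitian $B_1$ of size $n$ and $n+1$ respectively, we have
\begin{align*}
\CJ_n(\diag(B_1,\pi^{-1}1_n))&=\frac{\alpha'(1_n,B_1)}{\alpha_n},\\
\CJ_{n-1}(\diag(B_1,\pi^{-1}1_{n-1}))&=\frac1{q+1}\Bigl\{\frac{\alpha'(\diag(1_n,\pi),B_1)}{\alpha_n}-\frac{\alpha(1_{n+1},B_1)}{\alpha_{n+1}}\Bigr\}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Proposition \ref{cancel}. For $h=n$, all correction terms vanish and the first formula follows. For $h=n-1$, only the correction term $t=n-1$ survives, and
\begin{align*}
W'_{n-1,n}(B,0)&=q^{-3n^2}(q+1)^{-1}\alpha_n\,\alpha'(\diag(1_n,\pi),B_1),\\
W_{n-1,n-1}(B,0)&=q^{-3n^2+2n+1}\alpha_{n-1}\,\alpha(1_{n+1},B_1).
\end{align*}
By Proposition \ref{constants}, $\beta_{n-1}^{n-1}=q^{-2n-1}(q+1)^{-1}\alpha_n^2/(\alpha_{n-1}\alpha_{n+1})$. This gives the second formula.
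\end{proof}

The right sides are the analytic sides of \cite[Conjecture 1.3]{KR} and of the almost self-dual formula \cite[Theorem 10.5.1]{LZ}.

\section{Intersection numbers on $\CN^1(1,1)$}\label{section4}

Let $n=1$. We work in the setting of \cite{San}: $F=\BQ_p$, and the special homomorphisms have nonzero norm. The deduction below applies to any $F$ for which the facts we quote hold.

The components $\BP_\Lambda$ of the special fiber of $\CN$ are indexed by the vertices $\Lambda$ of the Bruhat--Tits tree of $\BV$. These are the lattices with $\Lambda^\vee=\Lambda$ or $\Lambda^\vee=\pi\Lambda$, and neighbors have different types. For $x\in\BV$, let $m_x$ be the valuation of its norm. If $m_x<0$, then $\CZ(x)$ is empty. We use the following facts, in which $B$ is the Gram matrix of a basis $x,y$ of $\BV$.

\begin{enumerate}
\item (\cite[Theorem 3.14]{San2}, \cite[Section 2]{San}) If $m_x\ge0$, the vertices containing $x$ form a ball of radius $m_x$, whose center $\Lambda_x$ is self-dual exactly when $m_x$ is even. We have
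\begin{equation*}
\CZ(x)=\CZ(x)^{\mathrm{hor}}+\sum_{\Lambda\ni x}\Bigl\lceil\frac{m_x-d(\Lambda,\Lambda_x)}2\Bigr\rceil\BP_\Lambda,
\end{equation*}
where $\CZ(x)^{\mathrm{hor}}$ is a prime horizontal divisor meeting $\BP_{\Lambda_x}$ and no other $\BP_\Lambda$.
\item (\cite[Section 2.1]{San}) For self-dual $\Lambda$, the intersection number $\langle\CZ(x),\BP_\Lambda\rangle$ is $1$ if $x\in\Lambda$, and $0$ otherwise.
\item (\cite[Corollaries 2.17 and 3.6]{San}) The number $\langle\CZ(x),\CZ(y)\rangle$ is the right side of the second formula of Theorem \ref{compatible}, with $n=1$ and $B_1=B$.
\item (\cite[Section 3]{LZ}) The number of self-dual lattices containing $x$ and $y$ is $\alpha(1_2,B)/\alpha_2$.
\end{enumerate}

Recall that $\CY(y)$ is the pullback of $\CZ(\lambda_\BX\circ y)$ under the duality isomorphism $\theta$, where $\lambda_\BX$ is the polarization of the framing object. The map $\theta$ exchanges $\CZ$-cycles and $\CY$-cycles, and replaces $B$ by $B^{\vee_h}$.

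\begin{theorem}[{cf.\ \cite[Theorems 4.2 and 4.8]{Cho}}]
In this setting, we have
\begin{equation*}
\langle\CZ(x),\CZ(y)\rangle=\CJ_0(B),\quad
\langle\CZ(x),\CY(y)\rangle=\CJ_1(B),\quad
\langle\CY(x),\CY(y)\rangle=\CJ_2(B).
\end{equation*}
\end{theorem}

\begin{proof}
The first formula follows from (3) and Theorem \ref{compatible}. The third follows from the first by applying $\theta$ and \eqref{Jdual}.

For the second, assume first that $m_y\ge0$. By (1) applied to $\lambda_\BX\circ y$, the divisor $\CY(y)$ has the same shape as $\CZ(y)$, with radius $m_y+1$. Since $\CZ(y)\subset\CY(y)$, the two divisors have the same horizontal part, and hence the same center. Subtracting multiplicities, we find, as in \cite[Section 4.2]{Cho}, that $\CY(y)-\CZ(y)$ is the sum of the $\BP_\Lambda$ over the self-dual $\Lambda\ni y$. By (2) and (4),
\begin{equation*}
\langle\CZ(x),\CY(y)\rangle-\langle\CZ(x),\CZ(y)\rangle=\alpha(1_2,B)/\alpha_2.
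\end{equation*}
On the other hand, if $L$ has Gram matrix $A_1^{[r]}$, every vector of $L$ with integral norm lies in $L^\vee$. So \eqref{volume} gives $W_{1,1}(B,r)=W_{0,1}(B,r)$. Also $W_{1,0}(B,0)=W_{0,0}(B,0)=\alpha(1_2,B)$, and $\beta_0^0-\beta_0^1=q^{-2}(q-1)^{-1}$ by Proposition \ref{constants}. Therefore
\begin{equation*}
\CJ_1(B)-\CJ_0(B)=\frac{\beta_0^0-\beta_0^1}{q^{-3}\alpha_1^2}\,\alpha(1_2,B)=\alpha(1_2,B)/\alpha_2.
\end{equation*}
This proves the formula when $m_y\ge0$. By $\theta$ and \eqref{Jdual}, it also holds when $m_x\ge1$.

Finally, let $m_x\le0$ and $m_y\le-1$. If $B_{11}$, $B_{12}$ and $\pi B_{22}$ were all integral, we would have $m_x=0$, $m_y=-1$ and $\val\det B=-1$, whereas $\val\det B$ is even. So one of them is not integral. Then $\CJ_1(B)=0$ by \eqref{volume}. Moreover $\CZ(x)\cap\CY(y)$ is empty, since at a point of it $x$ and $\lambda_\BX\circ y$ would be homomorphisms, which makes these three numbers integral.
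\end{proof}

\end{document}
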